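\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Division algebras and the Atiyah conjecture]
{Division algebras in positive characteristic and the Atiyah conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a division algebra of degree prime to $p$ whose center
contains $\overline{\mathbb{F}}_p$, and suppose that the tensor powers
of $E$ over $\overline{\mathbb{F}}_p$ are domains. We prove the strong
Atiyah conjecture over $\mathbb{C}$ for every torsion-free subgroup of
$E^\times$. The condition on tensor powers is automatic when the center
is a rational function field in two variables over an algebraically
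closed field, or when $E$ is ramified of prime degree. This is a
characteristic $p$ counterpart of the theorem of Farkas and Linnell on
$p$-adic congruence subgroups, and it requires no passage to a subgroup
of finite index.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and let $k$ be the algebraic closure of $\mathbb{F}_p$.
By a \emph{division algebra} we mean a division ring $E$ whose center
contains $k$ and whose degree over its center is finite and prime to
$p$. We call $E$ \emph{absolute} if every tensor power
$E^{\otimes m}=E\otimes_k\dots\otimes_kE$ is a domain. The algebra
$\mathcal{U}(G)$ of operators affiliated to a group $G$ is recalled
below. Our main result is

\begin{Thm}\label{Tmain}
Let $E$ be an absolute division algebra and let $G$ be any torsion-free
subgroup of $E^\times$. Then there is a division ring $D(G)$ with
$\mathbb{C}[G]\subseteq D(G)\subseteq\mathcal{U}(G)$. That is, $G$
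satisfies the strong Atiyah conjecture over $\mathbb{C}$.
\end{Thm}

Farkas and Linnell \cite{FL} proved the conjecture over
$\overline{\mathbb{Q}}$ for torsion-free compact $p$-adic analytic
groups, and Jaikin-Zapirain \cite{JZ} extended the coefficients to
$\mathbb{C}$. Thus every finitely generated linear group of
characteristic zero satisfies it virtually. Fisher and Ng \cite{FN}
have since reached outer automorphism groups by approximating them with
$p$-adic analytic groups. This method needs a noetherian completed group
ring. Congruence completions in characteristic $p$ generally have
infinite rank and much $p$-torsion, so they do not supply one. Other
methods apply to locally indicable groups \cite{JZLA}, to various graphs
of groups \cite{Gr} and to torsion-free subgroups of hyperbolic groups
\cite{BMM}. We know of no earlier method that uses linearity in positive
characteristic.

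A tensor product of division rings over an algebraically closed field
need not be a domain \cite{RS}. Nevertheless, absolute division algebras
are plentiful.

\begin{Prop}\label{Pabs}
A division algebra $E$ with center $F$ is absolute in each of the
following cases, where $K\supseteq k$ denotes an algebraically closed
field.
\begin{enumerate}[\normalfont(a)]
\item Each primary component of $E$ has a discrete valuation with
commutative residue ring. This holds if $E$ has prime degree and
ramifies at some discrete valuation of $F$.
\item $F=K(y_1,\dots,y_t)$ and the period of $E$ equals its degree, for
instance because the degree is square-free.
\item $F=K(y_1,y_2)$.
\end{enumerate}
\end{Prop}

For example, let $\zeta\ne0,1$ lie in $\mathbb{F}_q$, and form the power
series ring over $\mathbb{F}_q$ in variables $u,v$ with $vu=\zeta uv$.
The units with constant term $1$ make up a linear pro-$p$ group of
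infinite rank, and Theorem \ref{Tmain} applies to it by (a). The groups
in the theorem need not be locally indicable, or even have unique
products. Indeed, for odd $p$ the ring of fractions of the group algebra
of Promislow's group over $k$ is absolute, by Cliff's theorem \cite{Cl}.

We deduce Theorem \ref{Tmain} from a finer statement about elementary
divisors.

\begin{Thm}\label{Tdiv}
Let $G$ be as in Theorem \ref{Tmain} and finitely generated. There are
normal subgroups $G_1\supseteq G_2\supseteq\cdots$ of finite index, with
trivial intersection, that have the following property. Let $W$ be a
discrete valuation ring of characteristic zero with uniformizer $\pi$
and residue field $k$, and let $X$ be a matrix over $W[G]$. Let
$c_{j,s}[G:G_s]$ be the number of entries $\pi^j$ in the Smith normal
form of $X$ acting on $W[G/G_s]$. Then, for every $j\ge0$, the limit
$\lim_{s\to\infty}c_{j,s}$ exists and is an integer.
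\end{Thm}

The integers come from ranks over the division rings of fractions of
the $E^{\otimes m}$. These have characteristic $p$, so at first they see
only the case $j=0$. For larger $j$ we use Teichm\"uller lifts of matrix
coefficients to write the $m$th tensor power as $\pi^jT$ for a suitable
module $T$. The essential point is that $T$ can be chosen so that each
composition factor retains at least $m-j$ of the $m$ tensor factors.
This allows us to diagonalize $X$ modulo one power of $\pi$ after
another, without an Ore condition. As in \cite{FL}, the last step is
L\"uck approximation. Twisting ranks by finite-dimensional
representations has a precedent in characteristic zero \cite{BJ}.

We do not settle the conjecture for all torsion-free linear groups. In
particular, division algebras over global function fields split once $k$
is adjoined, so the cocompact arithmetic lattices that they define are
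not covered.

The von Neumann algebra $\mathcal{N}(G)$ consists of the bounded
operators on $L^2(G)$ that commute with right translations, and
$\mathcal{U}(G)$ is its classical ring of fractions. For torsion-free
$G$, a division ring as in Theorem \ref{Tmain} exists exactly when every
matrix over $\mathbb{C}[G]$ has integral von Neumann rank
\cite[Lemma 10.39]{Lu}.

\section{Background}

We write $\ell$ for the length of a module over a discrete valuation
ring. Lengths are unchanged by extending scalars to a larger discrete
valuation ring with the same uniformizer.

Let $W$ be any discrete valuation ring, with uniformizer $\pi$, and let
$R$ be the localization of $W[z_1,\dots,z_f]$ at $(\pi,z_1,\dots,z_f)$.
If $C$ is a finitely generated $R$-module killed by a power of $\pi$,
then Lech's lemma and the associativity formula for multiplicities
\cite[\S14]{Ma} give
\begin{equation}\label{Elech}
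\ell\bigl(C/(z_1^n,\dots,z_f^n)C\bigr)=n^f\ell(C_{(\pi)})+o(n^f).
\end{equation}

Two matrices are \emph{equivalent} if they differ by invertible factors
on the left and on the right.

\begin{Lem}\label{Lconst}
Let $Y$ be a matrix over a finite-dimensional algebra $C$, and let
$c\ge0$ be an integer not exceeding the number of rows or of columns of
$Y$. If $Y$ acts with rank $c\dim U$ on every finitely generated
$C$-module $U$, then $Y$ is equivalent to $I_c\oplus0$.
\end{Lem}
\begin{proof}
The hypothesis for simple modules gives the conclusion modulo the
radical. Hence $Y$ is equivalent to some $I_c\oplus Y'$, and the
hypothesis for $U=C$ gives $Y'=0$.
\end{proof}

The next fact is standard. The argument goes back to Steinberg
\cite{St} and Bryant \cite{Br}.

\begin{Lem}\label{Lfree}
Let $Q$ be a finite group and $B$ a nonzero finite-dimensional
$k[Q]$-module on which only the identity acts as a scalar. Then
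$B^{\otimes m}$ has a free summand of dimension
$(1-o(1))\dim B^{\otimes m}$.
\end{Lem}
\begin{proof}
As $k$ is infinite, some $v\in B$ has pairwise nonproportional
translates $gv$. Products of linear forms show that the tensors
$(gv)^{\otimes|Q|}$ are linearly independent. So $B^{\otimes|Q|}$ has a
nonzero free submodule, which is a summand. The tensor product of a free
module with any module is free. The proportion of $B^{\otimes m}$ outside
a largest free summand therefore decreases geometrically.
\end{proof}

\section{Tensor Powers and Congruence Subgroups}

We use repeatedly that a tensor product of commutative domains over $k$
is a domain. If $F_m$ is the field of fractions of $F^{\otimes m}$, then
$E^{\otimes m}$ localizes to a central simple $F_m$-algebra of degree
$(\deg E)^m$. This algebra is a division ring exactly when
$E^{\otimes m}$ is a domain.

\begin{proof}[Proof of Proposition \ref{Pabs}]
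(a) Central division algebras over $F_m$ of coprime degrees have a
division algebra as their tensor product. We may therefore assume that
$E$ itself has the valuation, which is necessarily trivial on $k$. The
associated graded ring of its valuation ring $A$ is a skew polynomial
ring $L[t;\theta]$ over a field $L$. The tensor product filtration on
$A^{\otimes m}$ is separated, and its graded ring is an iterated skew
polynomial ring over $L^{\otimes m}$. Thus $A^{\otimes m}$ is a domain,
and so is its central localization $E^{\otimes m}$.

Suppose that the residue of the Brauer class of $E$ at a discrete
valuation of $F$ has order $n$. The division algebra equivalent to the
completion of $E$ then has ramification index $n$, and the center of its
residue ring has degree $n$ over the residue field of $F$
\cite[Chapter 10]{Sa}. If $n=\deg E$, a dimension count shows that the
completion is itself a division ring with commutative residue ring. This
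gives the last sentence of (a).

(b) Over $K(y_1,\dots,y_t)$, a Brauer class of order prime to $p$
vanishes if all its residues do \cite[Chapter 10]{Sa}. A class of prime
power order therefore has a residue of that same order. Apply the
previous paragraph to each primary component.

(c) Here period equals degree by de Jong's theorem \cite{dJ}.
\end{proof}

\emph{From now on $E$ is absolute and $G\subseteq E^\times$ is finitely
generated, torsion-free and nontrivial.} The structure constants of $E$
and the generators of $G$ involve finitely many elements of $F$, so we
may assume that $F$ is finitely generated over $k$. Then $F$ is finite
and separable over some $k(x)=k(x_1,\dots,x_d)$ with $d\ge1$. Let $G$
act on the $k(x)$-space $E$ by left multiplication. After a translation
of the variables, this gives
\[
G\subseteq\GL_e\bigl(k[x]_{(x)}\bigr).
\]
Evaluation at the origin maps $G$ onto a finite subgroup of $\GL_e(k)$,
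say of order $t$.

We may assume that this finite group contains no scalar other than $1$.
To arrange this, replace $E$ by the ring of fractions of $E^{\otimes t}$,
which is again absolute, $k(x)$ by the corresponding field in $dt$
variables, and each $g\in G$ by $g^{\otimes t}$. This embeds $G$, because
$g^{\otimes t}=1$ forces $g$ into the torsion group $k^\times$. If the
Kronecker power $g(0)^{\otimes t}$ is a scalar, then so is $g(0)$, and
hence $g(0)^{\otimes t}=1$.

Let $G_s$ be the kernel of the action of $G$ on
\[
B_s=\bigl(k[x]/(x_1^s,\dots,x_d^s)\bigr)^e,
\]
and put $Q_s=G/G_s$. These are the subgroups in Theorem \ref{Tdiv}. Each
$Q_s$ is finite, $\bigcap G_s=1$, and only the identity of $Q_s$ acts on
$B_s$ as a scalar. Since $G_1/G_s$ is a $p$-group, $k[Q_s]$ is filtered
by copies of $k[Q_1]$. In particular all the $Q_s$ have the same finite
set $\mathcal{L}$ of simple modules over $k$.

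For each $i\in\mathbb{N}$ take a copy $x_{i1},\dots,x_{id}$ of the
variables. For $I\subseteq\mathbb{N}$, let $\Omega_I$ be the perfect
closure of the field generated over $k$ by the copies with $i\in I$, and
put $\Omega=\Omega_{\mathbb{N}}$. Define
$V_i=\Omega\otimes_{k(x)}E$ using the $i$th copy. For finite $I$ let
$V_I$ be the tensor product over $\Omega$ of the $V_i$ with $i\in I$.

\begin{Lem}\label{Ldivision}
$V_I$ is a division ring.
\end{Lem}
\begin{proof}
The ring of fractions of $E^{\otimes|I|}$ is a division ring, and $V_I$
is obtained from it by a purely transcendental extension of scalars
followed by a purely inseparable one. The first preserves division
rings. Under the second, the center remains a field because it is
separable, and the index is unchanged because it is prime to $p$.
\end{proof}

The group $\mathbf{G}=G^{\mathbb{N}}$ acts on $V_I$, with its $i$th
coordinate multiplying $V_i$ on the left. We regard $G$ as the diagonal
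subgroup of $\mathbf{G}$.

\section{Congruence Modules}

Fix $W$ and $\pi$ as in Theorem \ref{Tdiv}. Adjoin to $W$ all the
variables $x_{i1},\dots,x_{id}$ together with compatible $p$-power roots,
and localize at $(\pi)$. The result is a discrete valuation ring $S$
with uniformizer $\pi$ and residue field $\Omega$.

Let $J\subseteq\mathbb{N}$ be finite and nonempty, and let $q$ be a power
of $p$. List the $q$th roots of the variables with $i\in J$ as
$z_1,\dots,z_f$, and let $R=R_{J,q}$ be the localization of $W[z]$ at
$\mathfrak{m}=(\pi,z)$. A \emph{model supported on $J$} is a finitely
generated module $T^\circ$ over such a ring, killed by a power of $\pi$,
with an $R$-linear action of $G^J$. We require the action to be
continuous: for every $n$, some $G_s^J$ acts trivially on
$T^\circ/\mathfrak{m}^nT^\circ$. The $S[\mathbf{G}]$-module
$T=S\otimes_RT^\circ$, which has finite length over $S$, is then called a
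\emph{congruence module} supported on $J$. For example, $V_I$ is a
congruence module supported on $I$.

One may always enlarge $J$ and $q$. By the Artin--Rees lemma, submodules
of models are models. So congruence modules are closed under direct
sums, tensor products over $S$, submodules and quotients. If $H$ is a
$W[Q_s]$-module of finite length, then $T\otimes H$ denotes
$T\otimes_WH$, with $\mathbf{G}$ acting on $H$ through a coordinate not
otherwise in use. This too is a congruence module.

Say that a congruence module has \emph{depth at least $m$} if each of its
composition factors has a direct multiple isomorphic to some
\begin{equation}\label{Edepth}
V_I\otimes U,\qquad |I|\ge m,\quad \pi U=0,\quad
U\text{ supported outside }I.
\end{equation}

\begin{Lem}\label{Ldepth}
A module of the form \eqref{Edepth} has depth at least $m$. If $T$ has
depth at least $m$, and $T$ and $T'$ have disjoint supports, then
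$T\otimes T'$ has depth at least $m$.
\end{Lem}
\begin{proof}
Write $U=\Omega\otimes_{\Omega_J}U_0$ with $J$ disjoint from $I$. The
composition factors of $U_0$ have models supported on $J$, so we may
assume that $U_0$ is simple. Let $A$ be the $\Omega_I$-algebra generated
by $G^I$ in $V_I$, and let $A'$ be the $\Omega_J$-algebra generated by
$G^J$ in $\End U_0$. Both are finite-dimensional and simple, the first by
Lemma \ref{Ldivision}. Call their centers $Z$ and $Z'$.

Now $\Omega[\mathbf{G}]$ acts on $V_I\otimes U$ through its quotient
\[
(\Omega\otimes_{\Omega_I}A)\otimes_\Omega(\Omega\otimes_{\Omega_J}A').
\]
This is an Azumaya algebra. Its center is a localization of the domain
$Z\otimes_kZ'\otimes_k\Omega_{\mathbb{N}\setminus(I\cup J)}$ and is
finite-dimensional over $\Omega$, so it is a field. Hence the algebra is
simple and $V_I\otimes U$ is a direct multiple of a simple module.

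For the second assertion, note that the sets $I$ attached to $T$ lie in
its support. Filter $T$ by a composition series and $T'$ by the powers of
$\pi$, and apply the first assertion.
\end{proof}

If $\pi^{j+1}T=0$, then $\pi^jT\cong T/T[\pi^j]$, where $T[\pi^j]$ is the
submodule killed by $\pi^j$. By decomposing into cyclic $S$-modules, one
sees that the natural map gives an isomorphism
\begin{equation}\label{Etop}
\pi^j(T\otimes T')\cong\pi^jT\otimes\pi^jT'
\qquad(\pi^{j+1}T=\pi^{j+1}T'=0).
\end{equation}

A representation in characteristic $p$ rarely lifts modulo $\pi^{j+1}$,
but the following substitute is always available. It is close in spirit
to Kaledin's polynomial Witt vectors \cite{Ka}.

\begin{Lem}\label{Llift}
Let $U^\circ$ be a model over $R=R_{J,q}$ which is a torsion-free
$R/\pi R$-module, and put $R'=R_{J,qp^j}$. There is a model $T^\circ$
over $R'$ with $\pi^{j+1}T^\circ=0$ and
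$\pi^jT^\circ\cong R'\otimes_RU^\circ$.
\end{Lem}
\begin{proof}
Let $C$ be the $R$-module of functions $G^J\to R/\pi R$ spanned by the
matrix coefficients $g\mapsto\lambda(gu)$, where $u\in U^\circ$ and
$\lambda\colon U^\circ\to R/\pi R$ is linear. It is finitely generated
and stable under right translation, and $U^\circ$ embeds equivariantly
in some $C^t$. It suffices to treat $C$, since we can then take the
preimage of $R'\otimes U^\circ$ under multiplication by $\pi^j$ on
$(T^\circ)^t$.

Each $y\in R/\pi R$ has a $p^j$th root in $R'/\pi R'$. Lift this root to
$\tilde y\in R'$, and let $[y]$ be the class of $\tilde y^{p^j}$ in
$R'/\pi^{j+1}R'$. Since $\pi$ divides $p$, this class is independent of
the lift. Let $T^\circ$ be the $R'$-span of the functions
$[\phi]\colon g\mapsto[\phi(g)]$ for $\phi\in C$. It is stable under right
translation. If $\phi_1,\dots,\phi_t$ generate $C$, then
\[
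\Bigl[\sum y_i\phi_i\Bigr]
=\Bigl(\sum\tilde y_i\tilde\phi_i\Bigr)^{p^j}.
\]
So $T^\circ$ lies in the span of finitely many monomials in the
$\tilde\phi_i$, and is finitely generated. Reducing values modulo $\pi$
maps $T^\circ$ onto $R'\otimes_RC$ with kernel $T^\circ[\pi^j]$.

It remains to check continuity. The module $T^\circ$ embeds in
$T^\circ_{(\pi)}$, which has finite length. Evaluation at finitely many
points therefore embeds $T^\circ$ in a finite power of
$R'/\pi^{j+1}R'$. Given $n$, the functions in $T^\circ$ are constant
modulo $\mathfrak{m}^n$ on the cosets of some $G_s^J$, because the
corresponding statement holds for $C$. The Artin--Rees lemma finishes the
proof.
\end{proof}

Every congruence module killed by $\pi$ has a model as in Lemma
\ref{Llift}, namely the image in it of any model. We call such models
\emph{torsion-free}.

\begin{Lem}\label{Lfew}
For $|I|>j$ there is a congruence module $T$, supported on $I$ and of
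depth at least $|I|-j$, with $\pi^{j+1}T=0$ and $\pi^jT\cong V_I$.
\end{Lem}
\begin{proof}
By Lemma \ref{Llift}, choose $T_i$ supported on $\{i\}$ with
$\pi^{j+1}T_i=0$ and $T_i/K_i\cong V_i$, where $K_i=T_i[\pi^j]$. In
$N^0=\bigotimes_{i\in I}T_i$, let $N^t$ be spanned by the pure tensors
that have at least $t$ of their factors in the corresponding $K_i$. Put
$T=N^0/N^{j+1}$.

The module $N^t/N^{t+1}$ is a quotient of the direct sum of the modules
\[
V_{I\setminus I'}\otimes\bigotimes_{i\in I'}K_i
\qquad(I'\subseteq I,\ |I'|=t).
\]
By Lemma \ref{Ldepth}, $T$ has depth at least $|I|-j$.

As $S$-modules, write $T_i=A_i\oplus C_i$ with $A_i$ free over
$S/\pi^{j+1}S$ and $\pi^jC_i=0$. Then $K_i=\pi A_i\oplus C_i$. Also
$N^0=A\oplus C$, where $A=\bigotimes A_i$ and $\pi^jC=0$. The projection
of $N^{j+1}$ to $A$ lies in $\pi^{j+1}A=0$. Thus $N^{j+1}$ meets
$\pi^jN^0=\pi^jA$ trivially, and $\pi^jT\cong\pi^jN^0\cong V_I$ by
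\eqref{Etop}.
\end{proof}

\section{A Key Estimate}

Fix an $a\times b$ matrix $X$ over $W[G]$. For a congruence module $T$,
let $r(T)$ be the length of the image of $X\colon T^b\to T^a$. This number
depends only on the diagonal action of $G$. Given a model $T^\circ$ in the
variables $z_1,\dots,z_f$, define its truncations
\[
T_n=T^\circ/(z_1^n,\dots,z_f^n)T^\circ.
\]
Through the diagonal action, $T_n$ is a $W[Q_s]$-module of finite length
for all large $s$. We show that the truncations approximate $T$
uniformly under tensor products.

\begin{Lem}\label{Lkey}
There are numbers $\varepsilon_n\to0$, depending only on $X$ and
$T^\circ$, such that
\[
|r(P\otimes T)-n^{-f}r(P\otimes T_n)|\le\varepsilon_n\ell(P)
\]
for every congruence module $P$ with support disjoint from that of
$T^\circ$.
\end{Lem}
\begin{proof}
Write $P=S\otimes_{S_0}P_0$, where $S_0$ and $P_0$ come from localizing a
model of $P$ at $(\pi)$. Let $R$ be the ring of $T^\circ$. There is a
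$W$-module $H$ of finite length with
$T^\circ_{(\pi)}\cong R_{(\pi)}\otimes_WH$. We scale the isomorphism so
that $T^\circ$ maps into $R\otimes_WH$. Choose
$h\in W[z]\setminus\pi W[z]$ and an integer $D$ such that, for each $g$
occurring in $X$, the operator $hg$ maps $H$ to polynomials in $H[z]$ of
degree at most $D$ in each variable.

By \eqref{Elech}, the maps
\[
T_n\to H[z]/(z_1^n,\dots,z_f^n)\qquad\text{and}\qquad h\colon T_n\to T_n
\]
have cokernels of length $o(n^f)$. Their sources and targets have lengths
differing by $o(n^f)$, so their kernels also have length $o(n^f)$. After
tensoring with $P_0$, the kernels and cokernels have length at most
$o(n^f)\ell(P)$, uniformly in $P$. Put $N=P_0\otimes_WH$, and let
$\beta(n)$ be the length of the image of $hX$ acting on
$N[z]/(z_1^n,\dots,z_f^n)$. It follows that
\[
|r(P\otimes T_n)-\beta(n)|\le o(n^f)\ell(P)
\]
uniformly in $P$. Applying \eqref{Elech} over $S_0$ to the cokernel of
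$hX\colon N[z]^b\to N[z]^a$ shows that
$\beta(n)/n^f\to r(P\otimes T)$.

It remains to make this last convergence uniform. Let $\alpha(n)$ be the
length of the image under $hX$ of the vectors of degree less than $n$ in
each variable. Then
\[
0\le\alpha(n)-\beta(n)\le a\bigl((n+D)^f-n^f\bigr)\ell(N).
\]
Tile a large box of exponents by boxes of side $n$, first without gaps
and then with gaps of width $D$. This gives
$\alpha(tn)\le t^f\alpha(n)\le\alpha(t(n+D))$. Letting $t\to\infty$, we
obtain
\[
n^fr(P\otimes T)\le\alpha(n)\le(n+D)^fr(P\otimes T).
\]
Since $r(P\otimes T)\le a\ell(N)\le a\ell(H)\ell(P)$, the lemma follows.
\end{proof}

The numbers $c_{i,s}$ of Theorem \ref{Tdiv} satisfy
$\sum_ic_{i,s}\le\min(a,b)$. Fix any subsequence of the indices $s$ along
which $c_{i,s}$ has a limit $c_i$ for every $i$. Until the proof of
Theorem \ref{Tdiv}, limits in $s$ are taken along this subsequence.

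\begin{Cor}\label{Ckey}
Let $T$ be a congruence module killed by $\pi^{j+1}$, and put
$P_s=(W/\pi^{j+1}W)[Q_s]$. Then
\[
\lim_s\frac{r(T\otimes P_s)}{|Q_s|}=\sum_{i\le j}c_i\,\ell(\pi^iT).
\]
\end{Cor}
\begin{proof}
Take a model killed by $\pi^{j+1}$ and fix $n$. For large $s$, the map
$t\otimes g\mapsto g^{-1}t\otimes g$ identifies $T_n\otimes P_s$ with the
same module with trivial action on the first factor. The image of $X$ on
it therefore has length $|Q_s|\sum_ic_{i,s}\ell(\pi^iT_n)$. By Lemma
\ref{Lkey},
\[
\Bigl|\frac{r(T\otimes P_s)}{|Q_s|}
-\sum_{i\le j}c_{i,s}\frac{\ell(\pi^iT_n)}{n^f}\Bigr|
\le(j+1)\varepsilon_n.
\]
Let $s\to\infty$ and then $n\to\infty$, applying \eqref{Elech} to
$T^\circ$ and to $T^\circ/\pi^iT^\circ$.
\end{proof}

\section{Matrices}

We now show that on modules of large depth the formula of Corollary
\ref{Ckey} holds exactly, with no factor $P_s$ and no limit.

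\begin{Prop}\label{Pmain}
For every $j\ge0$, the numbers $c_0,\dots,c_{j-1}$ are integers, and
there is $m_j\ge1$ such that
\[
r(T)=\sum_{i<j}c_i\,\ell(\pi^iT)
\]
for every congruence module $T$ of depth at least $m_j$ with $\pi^jT=0$.
\end{Prop}
\begin{proof}
There is nothing to prove for $j=0$. Assume the statement for $j$. Call a
congruence module \emph{deep} if it is killed by $\pi^{j+1}$ and has depth
at least $m_j$.

\smallskip
\emph{Step 1: partial diagonalization.}
Let $T$ be deep, and let $\Lambda$ be the image of $S[\mathbf{G}]$ in
$\End_ST$. This is an artinian ring. Its finitely generated modules are
subquotients of direct multiples of $T$, so they are deep. We claim that
for each $i\le j$ the matrix $X$ is equivalent over $\Lambda$ to
\begin{equation}\label{Ediag}
I_{c_0}\oplus\pi I_{c_1}\oplus\dots\oplus\pi^{i-1}I_{c_{i-1}}
\oplus\pi^iY_i
\end{equation}
for some $Y_i$.

Suppose this holds for some $i<j$. Let $C$ be the quotient of $\Lambda$ by
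the ideal $\{\lambda:\pi^i\lambda\in\pi^{i+1}\Lambda\}$. It is a
finite-dimensional $\Omega$-algebra, and
$C\cong\pi^i\Lambda/\pi^{i+1}\Lambda$ as a module. So every finitely
generated $C$-module $U$ is $\pi^iT'$ for a quotient $T'$ of a direct
multiple of $\Lambda/\pi^{i+1}\Lambda$. Compute $r(T')$ from
\eqref{Ediag} and also from the inductive hypothesis. The comparison
shows that $Y_i$ has rank $c_i\dim U$ on $U$. By Lemma \ref{Lconst},
$Y_i$ is equivalent over $C$ to $I_{c_i}\oplus0$. Invertible matrices
lift from $C$ to $\Lambda$, so $\pi^iY_i$ is equivalent to
$\pi^i((I_{c_i}\oplus0)+\pi Z)$ for some $Z$. Clearing with the invertible
upper left block gives \eqref{Ediag} for $i+1$, which proves the claim.

Call a module \emph{visible} if it is isomorphic to $\pi^jT$ for some deep
$T$. Direct sums, submodules and quotients of visible modules are
visible. For $U=\pi^jT\ne0$, define $\sigma(U)$ by
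\begin{equation}\label{Esigma}
\sigma(U)\dim U=r(T)-\sum_{i<j}c_i\,\ell(\pi^iT).
\end{equation}
Given finitely many deep modules, apply the claim to their direct sum.
For each of them, the right side of \eqref{Esigma} is then the rank on
$U$ of one and the same matrix $Y_j$. Hence $\sigma(U)$ depends only on
the isomorphism class of $U$. It also follows that $0\le\sigma\le a$ and
that
\begin{enumerate}[(i)]
\item $\sigma(U)$ is at least the mean, weighted by dimension, of the
values of $\sigma$ on the factors of any filtration of $U$, with equality
for direct sums;
\item factoring out a submodule of dimension $\delta$ changes
$\sigma(U)\dim U$ by at most $a\delta$.
\end{enumerate}

\smallskip
\emph{Step 2: two limit formulas.}
Let $U\ne0$ be visible. Let $U'\ne0$ be killed by $\pi$ and have support
disjoint from that of a deep module defining $U$. By Lemmas \ref{Ldepth}
and \ref{Llift} and by \eqref{Etop}, $U\otimes U'$ is visible. This
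applies in particular to $U\otimes H$ for a finite-dimensional
$k[Q_s]$-module $H$. The value $\sigma(U\otimes H)$ does not depend on the
coordinate used for $H$, because permuting the coordinates along with
their variables preserves $r$ and depth. Corollary \ref{Ckey} gives
\begin{equation}\label{Elim1}
\lim_s\sigma(U\otimes k[Q_s])=c_j.
\end{equation}

For the truncations of any torsion-free model $U'^\circ$ of $U'$ we have
\begin{equation}\label{Elim2}
\sigma(U\otimes U')=\lim_n\sigma(U\otimes U'_n).
\end{equation}
To prove this, we may adjoin $p^j$th roots of the variables, since the
new truncation at $p^jn$ is a direct multiple of the old one at $n$. By
Lemma \ref{Llift} we may then assume that $U'^\circ=\pi^jT'^\circ$ with
$\pi^{j+1}T'^\circ=0$. Apply Lemma \ref{Lkey} to the model $T'^\circ$,
both for $X$ and for the $1\times1$ matrices $\pi^i$. With \eqref{Etop}
and \eqref{Esigma}, this gives
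$\sigma(U\otimes U')=\lim_n\sigma(U\otimes\pi^jT'_n)$. There is a
surjection $U'_n\to\pi^jT'_n$, and both modules have dimension
$n^f\dim U'+o(n^f)$ by \eqref{Elech}. So \eqref{Elim2} follows from (ii).

\smallskip
\emph{Step 3: a lower bound.}
By Lemma \ref{Lfew}, $V_I$ is visible when $|I|\ge m_j+j$. For
$L\in\mathcal{L}$, the number $\sigma(V_I\otimes L)$ depends only on $L$
and $m=|I|$; denote it by $h_m(L)$. The action of $S[\mathbf{G}]$ on
$V_I\otimes L$ commutes with right multiplication by the division ring
$V_I$. The image of $Y_j$ is therefore a vector space over $V_I$, and
\begin{equation}\label{Ediscrete}
h_m(L)\in\frac1{\dim L}\,\mathbb{Z}.
\end{equation}

Fix $I_0$ of size $m_j+j$, put $U=V_{I_0}\otimes L$, and let $I$ consist
of $m$ further coordinates. The truncation at $sn$ of the obvious model
of $V_I$ is $B_{sn}^{\otimes m}$, which is filtered by copies of
$B_s^{\otimes m}$. By \eqref{Elim2} and (i),
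\[
h_{m+|I_0|}(L)=\sigma(U\otimes V_I)\ge\sigma(U\otimes B_s^{\otimes m}).
\]
By Lemma \ref{Lfree} and (i), the right side tends to
$\sigma(U\otimes k[Q_s])$ as $m\to\infty$. Since $s$ is arbitrary,
\eqref{Elim1} gives $\liminf_mh_m(L)\ge c_j$. Because of \eqref{Ediscrete}
and the finiteness of $\mathcal{L}$, there is $m_{j+1}\ge m_j+j$ such that
\[
h_m(L)\ge c_j\qquad(m\ge m_{j+1},\ L\in\mathcal{L}).
\]
The composition factors of any truncation lie in $\mathcal{L}$. Another
use of \eqref{Elim2} and (i) therefore gives
\begin{equation}\label{Elower}
\sigma(V_I\otimes U')\ge c_j
\end{equation}
whenever $|I|\ge m_{j+1}$ and $U'\ne0$ is killed by $\pi$ and supported
outside $I$.

\smallskip
\emph{Step 4: equality.}
Let $U\ne0$ be visible and of depth at least $m_{j+1}$. Each
$U\otimes L$ with $L\in\mathcal{L}$ also has depth at least $m_{j+1}$.
Applying \eqref{Elower} to direct multiples of its composition factors,
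and using (i), we get $\sigma(U\otimes L)\ge c_j$.

On the other hand, let $w_L>0$ be the proportion of the dimension of
$k[Q_1]$ contributed by composition factors isomorphic to $L$. This
proportion is the same in every $k[Q_s]$. By (i) and \eqref{Elim1},
\[
\sum_{L\in\mathcal{L}}w_L\,\sigma(U\otimes L)
\le\lim_s\sigma(U\otimes k[Q_s])=c_j.
\]
Hence $\sigma(U\otimes L)=c_j$ for every $L$. Taking $L$ trivial gives
$\sigma(U)=c_j$.

For $U=V_I$ with $|I|=m_{j+1}$, this and \eqref{Ediscrete} show that $c_j$
is an integer. If $T$ has depth at least $m_{j+1}$ and $\pi^{j+1}T=0$,
then \eqref{Esigma} becomes $r(T)=\sum_{i\le j}c_i\ell(\pi^iT)$. When
$\pi^jT=0$, this formula is the inductive hypothesis. The statement thus
holds for $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdiv}]
The trivial group needs no argument. For $G\ne1$, Proposition
\ref{Pmain} shows that each subsequential limit $c_j$ is an integer.
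Apply the proposition, with $j+1$ in place of $j$, to the module $T$ of
Lemma \ref{Lfew} with $|I|$ large. Since $\pi^jT\ne0$, this expresses
$c_j$ in terms of $r(T)$ and $c_0,\dots,c_{j-1}$. By induction on $j$, any
two of our subsequences give the same limits. The bounded sequences
$c_{j,s}$ therefore converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
A matrix over $\mathbb{C}[G]$ involves only finitely many group elements,
so we may assume that $G$ is finitely generated. Then $G$ is residually
finite, hence sofic. For sofic groups the strong Atiyah conjecture over
$\overline{\mathbb{Q}}$ implies the conjecture over $\mathbb{C}$
\cite[Theorem 1.1]{JZ}. After clearing denominators, it suffices to
consider a matrix $X$ over $\mathcal{O}[G]$, where $\mathcal{O}$ is the
ring of integers of a number field.

Let $W$ be the valuation ring of the maximal unramified extension of the
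completion of this field at a prime above $p$. Let $X_s$ be the matrix
over $\mathcal{O}$ by which $X$ acts on $\mathcal{O}[Q_s]$. Its rank is
$|Q_s|\sum_jc_{j,s}$. By the approximation theorem for algebraic
coefficients \cite[Theorem 1.6]{DLMSY}, the von Neumann rank of $X$ is
$\lim_s\sum_jc_{j,s}$.

We must exchange this limit with the sum. Let $\mu$ be a nonzero minor of
$X_s$ of largest size. Its $\pi$-adic valuation is at least
$|Q_s|\sum_jjc_{j,s}$. Under each complex embedding, the rows of $X_s$
have Euclidean norms bounded independently of $s$. Hadamard's inequality
then bounds the absolute value of the norm of $\mu$ to $\mathbb{Q}$ by
$p^{C|Q_s|}$, for a constant $C$. Consequently
\[
\sum_jjc_{j,s}\le C\qquad\text{and}\qquad\sum_{j\ge t}c_{j,s}\le C/t
\]
for all $s$ and $t\ge1$. The von Neumann rank of $X$ is therefore
$\sum_j\lim_sc_{j,s}$. By Theorem \ref{Tdiv} this is a convergent sum of
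nonnegative integers, so it is an integer.
\end{proof}

\end{document}
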